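\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{A short construction of incoherent surface endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hall and Hammerlindl showed that a non-invertible linear covering of $\bbT^2$
with integer eigenvalues is homotopic to a dynamically incoherent partially
hyperbolic endomorphism. We give a short proof in which one construction covers
all of these homotopy classes. Partial hyperbolicity is checked on a single
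iterate, and incoherence is read off from a scalar differential equation.

\medskip
\noindent\textbf{Keywords:} Partial hyperbolicity, Surface endomorphisms,
Dynamical coherence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The centre direction of a non-invertible partially hyperbolic map of the torus
need not be tangent to a foliation. The first examples of this are homotopic to
linear maps with an eigenvalue of modulus one \cite{HSW,HH21}. Hall and
Hammerlindl \cite{HH22a} then found examples homotopic to every linear expanding
map with integer eigenvalues. The purpose of this paper is to give a shorter
proof of their results, which treats both kinds of homotopy class at once.

We first fix the terminology. A \emph{cone} in a tangent plane is the union of a
closed arc of lines through the origin. A local diffeomorphism
$f:\bbT^2\to\bbT^2$ is a \emph{partially hyperbolic endomorphism} if there are a
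continuous family of cones $\Cone^u(p)\subset T_p\bbT^2$ and an integer $k>0$
such that every non-zero $v\in\Cone^u(p)$ satisfies
\[
Df\,v\in\operatorname{int}\Cone^u(f(p))
\qquad\text{and}\qquad
\|Df^kv\|>\|v\|.
\]
For such a map, the sets
\begin{equation}\label{eqn:centre}
E^c(p)=\{v\in T_p\bbT^2: Df^nv\notin\Cone^u(f^n(p))
\text{ for all }n\ge0\}\cup\{0\}
\end{equation}
form a continuous $Df$-invariant line field, the \emph{centre direction}, which
does not depend on the choice of $\Cone^u$; see \cite[Section 2]{CP} and
\cite[Section 1.1]{AR25}. This standard fact is needed to state the results, and
it is all that we use from the theory of partial hyperbolicity.

A \emph{centre curve} is a $C^1$ curve tangent to $E^c$, and $E^c$ is
\emph{uniquely integrable} at $p$ if any two centre curves through $p$ agree near
$p$. The map $f$ is \emph{dynamically incoherent} if $\bbT^2$ has no
$f$-invariant continuous foliation whose leaves are centre curves.

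Each local diffeomorphism of $\bbT^2$ is homotopic to the map induced by an
integer matrix with non-zero determinant, and by a \emph{linear map} we always
mean a map of this kind. It is \emph{expanding} if both eigenvalues have modulus
greater than one. The first result of \cite{HH22a} describes the centre curves of
an example in one expanding class. We state it for all such classes with integer
eigenvalues.

\begin{theorem}\label{thm:branching}
Every expanding linear map of $\bbT^2$ with integer eigenvalues is homotopic to a
partially hyperbolic endomorphism whose centre direction is uniquely integrable
on an open dense set, and fails to be uniquely integrable at every point of a
countably infinite family of circles.
\end{theorem}

The main theorem of \cite{HH22a} is the following.

\begin{theorem}\label{thm:main}
Suppose that the linear map $A:\bbT^2\to\bbT^2$ has integer eigenvalues, at least
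one of which has modulus greater than one. Then $A$ is homotopic to a smooth
partially hyperbolic endomorphism which is dynamically incoherent. Indeed, no
foliation, invariant or not, is tangent to its centre direction.
\end{theorem}

To place the proof in context, we recall how the known examples arise. Rodriguez
Hertz, Rodriguez Hertz and Ures \cite{RHRHU} obtained an incoherent
diffeomorphism of $\bbT^3$ from a skew product over a Morse--Smale circle map,
shearing the fibres in opposite directions over the two halves of the circle.
They found the invariant bundles by solving a twisted cohomological equation with
series. The endomorphisms of \cite{HSW,HH21} are adapted from this example. Hall
and Hammerlindl \cite{HH22a} use a base map of higher degree and work with cones.
They define one cone family near an attracting circle and another on an expanding
region, pull the first back by a high iterate, glue the two using quadratic
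forms, and bound the time an orbit spends between the regions. Centre curves are
then studied by stable manifold theory. The argument is carried out for one
example and adapted to a map with two adjacent invariant annuli. A further
modification handles negative eigenvalues, and eigenvalues of modulus one are
referred to \cite{HSW,HH21}.

Our examples are of the same geometric type. The skew product and the opposing
shears come from the papers above. From \cite{HH22a} we also take the shapes of
the cones, the use of period two for negative eigenvalues, and the idea of
bounding the height of a centre curve. The simplification has two sources. First,
our base map sends the whole region on which it is not strongly expanding into
the region where the cones are widest, in a single step. The cone family can then
be written down directly, and the same estimates give its invariance and its
expansion. This is done in Section~\ref{sec:construction}. Second, the centre
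curves solve an equation $dx/dy=w(x)$, and we show in Section~\ref{sec:curves}
that a change of sign of $w$ forces solutions to merge. This needs neither stable
manifolds nor adjacent annuli, so the signs and sizes of the eigenvalues do not
give rise to separate cases.

As observed in \cite{HH22a}, Theorem~\ref{thm:main} applies even when $A$ is not
itself partially hyperbolic.

\begin{corollary}
The homotopy class of $(x,y)\mapsto(2x,2y)$ contains a partially hyperbolic
endomorphism.
\end{corollary}

Later work shows that some features of these examples cannot be avoided. An
incoherent endomorphism of $\bbT^2$ must have a periodic annulus bounded by centre
circles \cite{HH22b}, and it cannot be partially hyperbolic in the absolute sense
\cite{AR}.

\section{General construction}\label{sec:construction}

In this section we define the endomorphism and show that it is partially
hyperbolic. Let $A$ be as in Theorem~\ref{thm:main}, with eigenvalues $\mu\neq0$
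and $\lambda$, where $|\lambda|\ge2$. Taking a primitive integer eigenvector for
$\lambda$ as the second vector of a basis of $\bbZ^2$, we may assume that
\[
A=\begin{pmatrix}\mu&0\\ t&\lambda\end{pmatrix},\qquad t\in\bbZ.
\]
Let $\sigma\in\{+1,-1\}$ be the sign of $\lambda\mu$; in subscripts we write $\pm$
for $\pm1$. In $\bbS^1=\bbR/\bbZ$, consider the arcs $J_+=(\frac18,\frac38)$ and
$J_-=(-\frac38,-\frac18)$, whose midpoints are $\pm\frac14$. The base map is a
smoothed staircase with two steps.

\begin{lem}\label{lem:g}
There are disjoint closed arcs $I_\pm\supset J_\pm$ and a smooth local
diffeomorphism $g:\bbS^1\to\bbS^1$ of degree $\mu$ such that
\begin{itemize}
\item $g(I_\pm)\subset J_{\pm\sigma}$ and $g(\pm\frac14)=\pm\frac\sigma4$,
\item $|g'|=\frac12$ on $J_+\cup J_-$, and
\item $|g'|>3|\lambda|$ outside $I=I_+\cup I_-$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eps$ be the sign of $\mu$ and let $\delta=1/(24|\lambda|)$. Define a
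continuous map $g_0:\bbR\to\bbR$ with $g_0(x+1)=g_0(x)+\mu$ as follows. Set
$g_0(\frac14)=\frac\sigma4$ and $g_0(\frac34)=\frac\sigma4+\frac\eps2$, give $g_0$
slope $\frac\eps2$ on the two steps $[\delta,\frac12-\delta]$ and
$[\frac12+\delta,1-\delta]$, and interpolate affinely across the remaining gaps,
which have length $2\delta$. Modulo one, the steps are mapped onto compact
subsets of $J_\sigma$ and $J_{-\sigma}$ respectively. On each of
$[\frac14,\frac34]$ and $[\frac34,\frac54]$ the function $\eps g_0$ increases by
at least $\frac12$, and the steps contribute less than $\frac14$. Its slope on
each gap therefore exceeds $1/(8\delta)=3|\lambda|$.

Now round off the corners by convolving $g_0$ with a smooth, even, non-negative
function of integral one supported in $[-\eta,\eta]$, and let $I_\pm$ be the
closed $\eta$-neighbourhoods of the steps. For small $\eta>0$, the resulting map
descends to the required $g$.
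\end{proof}

Next choose a smooth function $\varphi:\bbR\to\bbR$ with $1$-periodic derivative
such that
\[
\pm\varphi'\ge2\ \text{ on } I_\pm,\qquad
|\varphi'|\le2\ \text{ outside } I,\qquad
\int_0^1\varphi'=-\frac t\lambda .
\]
To obtain $\varphi'$, take a smooth function $\bbS^1\to[-2,2]$ equal to $\pm2$ on
$I_\pm$, and correct its integral with a positive bump in $I_+$ or a negative
bump in $I_-$. Our example is
\[
f(x,y)=\bigl(g(x),\ \lambda(y-\varphi(x))\bigr).
\]
As $-\lambda\varphi(x+1)=-\lambda\varphi(x)+t$, this is a well-defined local
diffeomorphism of $\bbT^2$ homotopic to $A$. Its derivative sends a vector $(u,v)$
of slope $s=v/u\in\bbR\cup\{\infty\}$ to the vector $(\hat u,\hat v)$ of slope
$\hat s$, where
\begin{equation}\label{eqn:slope}
\hat u=g'(x)u,\qquad
\hat v=\lambda\bigl(v-\varphi'(x)u\bigr),\qquad
\hat s=\frac{\lambda}{g'(x)}\bigl(s-\varphi'(x)\bigr).
\end{equation}
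Note that $\lambda/g'(x)$ always has sign $\sigma$.

Let $M=3\max|\varphi'|\ge6$, and define three cones by their slopes:
\[
\Cone_0=\{|s|\le1\},\qquad
\Cone_+=\{s\notin(1,M)\},\qquad
\Cone_-=\{s\notin(-M,-1)\}.
\]
Each of $\Cone_\pm$ is obtained from $\Cone_0$ by turning one edge past the
vertical, as in Figure~\ref{fig:cones}. Since $g(I_{\pm\sigma})$ is a compact
subset of the open arc $J_\pm$, turning this edge gradually gives a continuous
cone family $\Cone^u$, depending only on $x$, such that
\begin{itemize}
\item $\Cone^u(x)=\Cone_0$ for $x\notin J_+\cup J_-$,
\item $\Cone_0\subset\Cone^u(x)\subset\Cone_\pm$ for $x\in J_\pm$, and
\item $\Cone^u(g(x))=\Cone_{\pm\sigma}$ for $x\in I_\pm$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \pos/\lo/\hi/\lab in {0/-45/100/-, 3.2/-45/45/0, 6.4/-100/45/+}{
\begin{scope}[xshift=\pos cm]
\filldraw[fill=black!15] (0,0)--(\lo:1) arc (\lo:\hi:1)--cycle;
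\filldraw[fill=black!15,rotate=180] (0,0)--(\lo:1) arc (\lo:\hi:1)--cycle;
\draw[dotted] (-1.2,0)--(1.2,0) (0,-1.2)--(0,1.2);
\node at (0,-1.55) {$\Cone_{\lab}$};
\end{scope}}
\end{tikzpicture}
\caption{The three cones from which $\Cone^u$ is built.}
\label{fig:cones}
\end{figure}

\begin{prop}\label{prop:ph}
The map $f$ is partially hyperbolic, with cone family $\Cone^u$.
\end{prop}

\begin{proof}
Let $(u,v)\in\Cone^u(x)$ satisfy $\max(|u|,|v|)=1$. We show that $(\hat u,\hat v)$
lies in the interior of $\Cone^u(g(x))$ and that
$\max(|\hat u|,|\hat v|)\ge\frac43$. Since $(\frac43)^2>\sqrt2$, the definition
then holds with $k=2$ in the Euclidean norm.

If $x\notin I$, then $|s|\le1$ and $|u|=1$. By \eqref{eqn:slope}, we have
$|\hat s|\le3|\lambda|/|g'(x)|<1$ and $|\hat u|>6$, as required.

If $x\in I_+$, then $(u,v)\in\Cone_+$ and $\Cone^u(g(x))=\Cone_\sigma$. There are
two possibilities.
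\begin{itemize}
\item Suppose that $-\infty<s\le1$. Then
$\varphi'(x)-s\ge2-s\ge\max(1,|s|)$. Hence $|\hat v|\ge2$, and $\hat s$ has sign
$-\sigma$. Every slope of this sign is interior to $\Cone_\sigma$.
\item Suppose that $M\le s\le\infty$. Then $(u,v)\notin\Cone_0$, so $x\in J_+$ and
$|\hat u|\le|u|\le1/M$. Also $|v|=1$ and $|\varphi'(x)u|\le\frac13$. Hence
$|\hat v|\ge\frac43$ and $|\hat s|>M$, so $\hat s$ is interior to $\Cone_\sigma$.
\end{itemize}

For $x\in I_-$, reverse the signs of $s$, $\hat s$ and $\varphi'$. This preserves
the formula for $\hat s$ and the values of $|\hat u|$ and $|\hat v|$, and
exchanges $\Cone_+$ with $\Cone_-$, so the same two estimates apply.
\end{proof}

\section{Centre curves}\label{sec:curves}

In this section we show that centre curves of $f$ merge, and deduce both
theorems. By \eqref{eqn:centre}, the centre direction at $(x,y)$ depends only on
$x$ and lies outside $\Cone^u(x)\supset\Cone_0$. It is thus spanned by $(w(x),1)$
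for a continuous $1$-periodic function $w:\bbR\to(-1,1)$, and the centre curves,
lifted to $\bbR^2$, are the graphs $x=\xi(y)$ of the solutions of
\begin{equation}\label{eqn:ode}
\xi'=w(\xi).
\end{equation}
Since $\Cone^u(\pm\frac14)=\Cone_\pm$, we have $w(\frac14)>0>w(\frac34)$.

The point $\frac14$ is fixed by $g^2$, so $f^2$ has a lift
\[
(x,y)\longmapsto\bigl(G(x),\ \lambda^2y+\Phi(x)\bigr),
\]
where $\Phi$ is smooth and $G$ is an increasing diffeomorphism of $\bbR$ with
$G(\frac14)=\frac14$ and $G'(\frac14)<1$. Invariance of $E^c$ under this map means
that
\begin{equation}\label{eqn:invariance}
G'(x)\,w(x)=\bigl(\lambda^2+\Phi'(x)w(x)\bigr)\,w(G(x)).
\end{equation}
The factor $\lambda^2+\Phi'w$ is the second coordinate of the image of $(w,1)$, so
it never vanishes, as $E^c$ is nowhere horizontal. It is positive at a zero of
$w$, and therefore everywhere. Hence $G$ preserves the sign of $w$.

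\begin{lem}\label{lem:b}
Let $b$ be the first zero of $w$ in $(\frac14,\frac34)$. Then $w$ takes negative
values at points $x>b$ arbitrarily close to $b$, and $\frac14\le G(x)\le x$ for
all $x\in[\frac14,b]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:g}, an orbit of $g$ which meets $I$ enters $J_+\cup J_-$, after
which its distance to $\{\pm\frac14\}$ is halved at each step. So the orbit of a
periodic point other than $\pm\frac14$ avoids $I$, and $G'>1$ at every fixed point
of $G$ in $(\frac14,\frac34)$. On this interval, $G(x)-x$ has positive derivative
at each of its zeros, and so has at most one zero.

Since $G$ is an increasing homeomorphism of $(\frac14,\infty)$ which preserves the
sign of $w$, it fixes both
\[
b=\inf\{x>\tfrac14:w(x)\le0\}
\qquad\text{and}\qquad
b'=\inf\{x>\tfrac14:w(x)<0\}.
\]
These points lie in $(\frac14,\frac34)$, so $b=b'$, which is the first claim. The
second holds because $G'(\frac14)<1$ and $G$ has no fixed point in $(\frac14,b)$.
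\end{proof}

We now show that centre curves reach the line $x=b$ at a finite height, and cannot
leave it afterwards.

\begin{prop}\label{prop:merge}
There is $T>0$ such that every solution $\xi:\bbR\to\bbR$ of \eqref{eqn:ode} with
$\xi(y_0)=\frac14$ is strictly increasing on $[y_0,y_0+T]$ and is equal to $b$ on
$[y_0+T,\infty)$.
\end{prop}

\begin{proof}
On $[\frac14,b)$ we have $w>0$, so $\psi(x)=\int_{1/4}^x dr/w(r)$ is increasing
there. Dividing \eqref{eqn:invariance} by $w(x)w(G(x))$ gives
$(\psi\circ G)'=\lambda^2\psi'+\Phi'$. Integrating from $\frac14$ and using
$G(x)\le x$, we obtain
\[
\lambda^2\psi(x)+\Phi(x)-\Phi(\tfrac14)=\psi(G(x))\le\psi(x).
\]
(The equality is a twisted cohomological equation, as in \cite{RHRHU}.) As
$\lambda^2>1$ and $\Phi$ is bounded on $[\frac14,b]$, it follows that $\psi$ has a
finite limit $T$ at $b$. Until $\xi$ reaches $b$, it is strictly increasing and
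satisfies $\psi(\xi(y))=y-y_0$. It thus reaches $b$ at $y=y_0+T$.

A solution cannot arrive from the left at a point where $w<0$, nor from the right
at a point where $w>0$. By Lemma~\ref{lem:b}, points of the first kind accumulate
on $b$ from the right, and every point of $[\frac14,b)$ is of the second kind.
Hence $\xi(y)=b$ for all $y\ge y_0+T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branching}]
Here $|\mu|\ge2$. Let $Z\subset\bbS^1$ be the zero set of $w$. As $Df$ preserves
both $E^c$ and the vertical, $g(Z)\subset Z$. The cones over $g(I)$ contain the
vertical, so $Z$ misses $g(I)$, and therefore also misses $I$. Thus $|g'|>6$ on
$Z$. If $Z$ contained an arc, the images of this arc would stay in $Z$ and grow
until they covered $\bbS^1$, which is impossible. So
$(\bbS^1\setminus Z)\times\bbS^1$ is open and dense. On this set the centre curves
are the graphs of the primitives of $1/w$, so $E^c$ is uniquely integrable there.

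Since $w$ is continuous and bounded, Peano's theorem gives a solution of
\eqref{eqn:ode} on all of $\bbR$ for every initial condition. By
Proposition~\ref{prop:merge}, each point of $\{b\}\times\bbS^1$ then lies on two
centre curves which differ near that point: the circle itself, and a curve
arriving from the left. As $f^n$ is a local diffeomorphism preserving $E^c$,
unique integrability also fails at every point of $g^{-n}(b)\times\bbS^1$. This
set consists of $|\mu|^n$ circles, and the union over $n\ge0$ is the required
family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $f$ is homotopic to $A$, and is partially hyperbolic by
Proposition~\ref{prop:ph}. Suppose that some foliation is tangent to $E^c$, and
lift it to $\bbR^2$. Its leaves are complete centre curves, so, as $|w|<1$, each
is the graph of a solution of \eqref{eqn:ode} defined on all of $\bbR$. By
Proposition~\ref{prop:merge}, the leaf through $(\frac14,0)$ does not contain
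$(\frac14,1)$, and yet the leaves through these two points both contain
$(b,T+1)$. This is a contradiction.
\end{proof}

We conclude by recovering two other features of the examples in \cite{HH22a}. If
$X$ is the component of $\{w>0\}$ containing $\frac14$, then $G(X)=X$, so
$X\times\bbS^1$ is an $f^2$-invariant annulus bounded by centre circles. Moreover,
when $|\mu|\ge2$ there is no invariant unstable direction, that is, no invariant
line field inside $\Cone^u$. At a fixed point $p\in\{\frac14\}\times\bbS^1$ of
$f^2$, the only eigenlines of $Df^2$ are $E^c(p)$ and the vertical, so such a
field would be vertical at $p$ and at all of its preimages. But $g$ is injective
on $I$, so some preimage of $p$ lies outside $I\times\bbS^1$, and the cone there
is $\Cone_0$.

\end{document}
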